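\documentclass[reqno,10pt,a4paper,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\CC}{\mathsf{C}}
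\newcommand{\FF}{\mathsf{F}}
\newcommand{\TC}{\mathsf{C_t}}
\newcommand{\TF}{\mathsf{F_t}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\TrivCof}{\mathsf{TrivCof}}
\newcommand{\TrivFib}{\mathsf{TrivFib}}
\newcommand{\maps}[1]{{#1}\text{-}\mathsf{map}}
\newcommand{\hatotimes}{\mathbin{\hat{\otimes}}}
\newcommand{\hatexp}{\operatorname{\widehat{exp}}}

\title[The Frobenius condition and diagram categories]{The Frobenius condition, homotopy invariance, \\ and diagram categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Frobenius theorems of Gambino and Sattler for the fibrations and the uniform fibrations determined by a functorial cylinder with connections.
The theorem for fibrations follows from their description as the maps for which solvability of lifting problems is homotopy invariant.
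The theorem for uniform fibrations is then obtained by applying the one for fibrations in a category of diagrams.
To this end, we show that an accessible algebraic weak factorization system satisfies the functorial Frobenius condition exactly when the weak factorization systems that it induces on diagram categories satisfy the ordinary one.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns two theorems of Gambino and Sattler~\cite{GS}.
From a functorial cylinder with connections and a suitable weak factorization system (wfs) of cofibrations and trivial fibrations, they construct a wfs of trivial cofibrations and fibrations.
They prove that it has the Frobenius property: trivial cofibrations are stable under pullback along fibrations~\cite[Theorem~3.8]{GS}.
Starting instead from an algebraic weak factorization system (awfs), they construct an awfs of uniform fibrations and prove that it satisfies the functorial Frobenius condition of~\cite{BG12}, in which this stability is witnessed by a functor~\cite[Theorem~7.8]{GS}.
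The first theorem gives the right properness of simplicial sets, and the second gives dependent products in models of type theory.
We reprove both, under the original hypotheses.

The proof of the first theorem in~\cite{GS} goes through strong homotopy equivalences and their description as retracts.
The proof of the second is much longer.
It repeats the first with categories of maps in place of classes, and it needs a theory of how algebraic lifting interacts with retracts, slices, adjunctions and mates in order to pass from generators to all left maps~\cite[Sections~4, 5 and~7]{GS}.
That theory has since been developed systematically by van Woerkom and van den Berg~\cite{WB}, and another way of passing from generators to left maps is provided by Cavallo and Sattler~\cite{CS}.
For fibrations defined from the generic point of an interval object there are proofs without connections, by Awodey~\cite{Awodey}, by Hazratpour and Riehl~\cite{HR} and, most briefly, by Barton~\cite{Barton}.
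These use the cartesian product with the interval, and so do not cover a general functorial cylinder.

Our main observation is that the second theorem is essentially an instance of the first.
An awfs on a category $\E$ induces an ordinary wfs on each diagram category $\E^\J$, whose left maps are the diagrams of left maps \emph{that can be structured naturally in $\J$}.
The hypotheses of the second theorem on $\E$ give those of the first on $\E^\J$, apart from cofibrant generation, which we shall not need.
The conclusion of the first theorem in $\E^\J$ is then the conclusion of the second for families indexed by $\J$.
It remains only to remove the assumption that $\J$ is small, which we do for any accessible awfs (Theorem~\ref{thm:criterion}).
So the homotopical argument is made once, for classes of maps, and we never have to check that its steps are natural.
We have not found this reduction in the literature, although the induced wfs's on diagram categories are well known~\cite{Garner,Riehl}.

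For the first theorem, we use that a map is a fibration exactly when the solvability of its lifting problems against cofibrations is invariant under homotopy (Proposition~\ref{prop:invariance}).
This invariance passes to a pushforward by lifting one homotopy (Theorem~\ref{thm:frobenius}).
The ideas in this part are not new.
The proposition rephrases the equivalence between filling and composition of Cohen, Coquand, Huber and M\"ortberg~\cite{CCHM}, treated categorically by Sattler~\cite[Corollary~6.6]{Sattler}, and the homotopy in its proof is that of~\cite[Lemma~3.4]{GS}.
The proof of the theorem adapts to functorial cylinders the composition operation for dependent products in~\cite{CCHM}.
We give both proofs in full, and none of our proofs relies on a result of~\cite{GS}.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes the setting.
Sections~\ref{sec:fibrations} and~\ref{sec:frobenius} prove the theorem for wfs's.
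Section~\ref{sec:functorial} reduces the functorial Frobenius condition to the ordinary one, and Section~\ref{sec:uniform} deduces the theorem for awfs's.

\section{Background}
\label{sec:background}

Our setting is that of~\cite{GS}.
The category $\E$ is locally presentable and locally cartesian closed, and we write $p^* \dashv p_*$ for pullback and pushforward along a map $p$.
It carries a \emph{functorial cylinder with contractions and connections}.
This is an endofunctor $I$ with natural transformations $\delta^k \co \Id \to I$, $\varepsilon \co I \to \Id$ and $c^k \co II \to I$, for $k \in \{0,1\}$, such that $\varepsilon \delta^k = \id$ and
\begin{equation} \label{eq:connections}
c^k_X \circ \delta^k_{IX} = \delta^k_X \circ \varepsilon_X = c^k_X \circ I\delta^k_X \,, \qquad
c^k_X \circ \delta^{1-k}_{IX} = \id_{IX} = c^k_X \circ I\delta^{1-k}_X \,.
\end{equation}
We assume that $I$ has a right adjoint $(-)^I$, so that it preserves colimits.

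A \emph{lifting problem} is a morphism $m \to f$ in the arrow category $\E^\to$, and a \emph{solution} is a diagonal filler for this square.
A solvable problem remains solvable when it is composed, on either side, with a morphism of $\E^\to$.
For $m \co U \to V$ and $f \co X \to Y$ we have the Leibniz product and exponential
\[
\delta^k \hatotimes m = [Im, \delta^k_V] \co IU +_U V \to IV \,, \qquad
\hatexp(\delta^k, f) \co X^I \to Y^I \times_Y X \,,
\]
where the pushout and the pullback are formed at the endpoint $k$.
Transposition along $I \dashv (-)^I$ gives a bijection, natural in $m$ and $f$, between lifting problems
\begin{equation} \label{eq:leibniz}
\delta^k \hatotimes m \longrightarrow f \qquad \text{and} \qquad m \longrightarrow \hatexp(\delta^k, f) \,,
\end{equation}
and likewise between their solutions.

We use the following standard facts about a locally $\kappa$-presentable category~\cite[Chapter~1]{AR}.
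\begin{enumerate}
\item[(P1)] It is locally $\lambda$-presentable for all regular $\lambda \geq \kappa$, and its finite limits commute with $\kappa$-filtered colimits.
Its slices and its categories of small diagrams are locally $\kappa$-presentable.
\item[(P2)] Its $\kappa$-presentable objects form an essentially small category.
A functor on it that preserves $\kappa$-filtered colimits is the left Kan extension of its restriction to these objects.
\item[(P3)] A cocontinuous functor from it to a locally presentable category has a right adjoint.
\end{enumerate}
In particular, \emph{for every small category $\J$, the category $\E^\J$ again satisfies all of our assumptions}.
Indeed, the cylinder and its right adjoint act pointwise.
Pullback functors in $\E^\J$ preserve colimits, since pullbacks and colimits are pointwise, so they have right adjoints by (P1) and~(P3).

\section{Fibrations}
\label{sec:fibrations}

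In this section and the next, we fix a class $\Cof$ of maps in $\E$, called \emph{cofibrations}, that is admissible in the following sense.

\begin{definition} \label{def:admissible}
The class $\Cof$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] it contains $0 \to X$ for every object $X$,
\item[(A2)] it is closed under pullback,
\item[(A3)] it is closed under $\delta^k \hatotimes (-)$ for $k \in \{0,1\}$.
\end{enumerate}
A \emph{fibration} is a map with the right lifting property against $\delta^k \hatotimes m$ for all $m \in \Cof$ and $k \in \{0,1\}$.
A \emph{trivial cofibration} is a map with the left lifting property against all fibrations.
\end{definition}

\begin{remark} \label{rem:suitable}
Suppose that $\Cof$ is the left class of a wfs $(\Cof, \TrivFib)$.
By~\eqref{eq:leibniz}, a map $f$ is a fibration if and only if $\hatexp(\delta^k, f) \in \TrivFib$ for both $k$.
If the wfs is generated by a set $\calI$, this says that $f$ lifts against the maps $\delta^k \hatotimes i$ with $i \in \calI$.
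A \emph{suitable} wfs~\cite[Definition~2.1]{GS} is precisely a cofibrantly generated wfs with admissible left class.
In that case our fibrations and trivial cofibrations are therefore those of~\cite{GS}, and they form a wfs by the small object argument.
\end{remark}

The cylinder acts on $\E^\to$ componentwise.
A \emph{homotopy of lifting problems} is a morphism $h \co Im \to f$ in $\E^\to$, and its \emph{ends} are the problems $h_k = h \circ \delta^k_m \co m \to f$.

\begin{proposition} \label{prop:invariance}
For a map $f \co X \to Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is a fibration,
\item[(ii)] for every cofibration $m$ and every homotopy $h \co Im \to f$, if one end of $h$ is solvable then so is the other.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i).
Let $m \co U \to V$ be a cofibration, let $h = (a,b) \co Im \to f$, and let $d \co V \to X$ solve $h_k$.
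Then $([a,d], b)$ is a lifting problem $\delta^k \hatotimes m \to f$.
It has a solution $D \co IV \to X$, and $D \delta^{1-k}_V$ solves $h_{1-k}$.

Assume (ii).
Let $i \co A \to B$ be a cofibration and put $u = \delta^k \hatotimes i \co U \to IB$, which is a cofibration by~(A3).
It suffices to find a homotopy $\gamma \co Iu \to u$ such that $\gamma_{1-k} = \id_u$ and $\gamma_k$ is solvable.
For then any problem $\alpha \co u \to f$ is an end of the homotopy $\alpha \gamma$, whose other end is solvable.

Write $\iota_0 \co IA \to U$ and $\iota_1 \co B \to U$ for the coprojections.
Since $I$ preserves pushouts, we may define $e \co IU \to U$ by
\[
e \circ I\iota_0 = \iota_0 c^k_A \,, \qquad e \circ I\iota_1 = \iota_1 \varepsilon_B \,.
\]
The two maps agree on $IA$, because $\iota_0 c^k \circ I\delta^k = \iota_0 \delta^k \varepsilon = \iota_1 \varepsilon \circ Ii$.
On the two summands of $IU$, the equation $u e = c^k_B \circ Iu$ reads $Ii \circ c^k = c^k \circ IIi$ and $\delta^k \varepsilon = c^k \circ I\delta^k$.
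So $\gamma = (e, c^k_B)$ is a homotopy $Iu \to u$.
For $j \in \{0,1\}$ we have
\[
e \delta^j_U \iota_0 = \iota_0 c^k_A \delta^j_{IA} \,, \qquad e \delta^j_U \iota_1 = \iota_1 \,.
\]
Taking $j = 1-k$ and using~\eqref{eq:connections} gives $\gamma_{1-k} = \id_u$.
Taking $j = k$ shows that $d = \iota_1 \varepsilon_B \co IB \to U$ solves $\gamma_k$, since $d u \iota_0 = \iota_0 \delta^k \varepsilon = \iota_0 c^k \delta^k_{IA}$, $d u \iota_1 = \iota_1$ and $u d = \delta^k \varepsilon = c^k \delta^k_{IB}$.
\end{proof}

\section{The Frobenius property for fibrations}
\label{sec:frobenius}

Let $p \co X \to Y$ and $q \co Z \to X$ be maps.
A lifting problem $\alpha \co m \to p_* q$ makes $m$ an arrow over $Y$.
It then has a transpose $\alpha^\sharp \co p^* m \to q$, which is solvable if and only if $\alpha$ is.
We now show that homotopies can be transposed as well, provided that $p$ is a fibration.

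\begin{theorem} \label{thm:frobenius}
Let $\Cof$ be an admissible class and let $p \co X \to Y$ be a fibration.
\begin{enumerate}
\item[(i)] If $q \co Z \to X$ is a fibration, then so is $p_* q$.
\item[(ii)] If $g \co A \to Y$ is a trivial cofibration, then so is $p^* g$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we use Proposition~\ref{prop:invariance}.
Let $m \co U \to V$ be a cofibration and let $h \co Im \to p_* q$ be a homotopy, with lower component $b \co IV \to Y$.
Suppose that $h_k$ is solvable, and put $l = 1-k$.
Write $m_j$ for $m$ regarded over $Y$ by means of $b \delta^j_V$.
Then $\delta^j \co m_j \to Im$ is a morphism over $Y$, and $(h_j)^\sharp = h^\sharp \circ p^* \delta^j$.

Let $n = p^* m_l \co U' \to V'$, with projections $\pi \co n \to m$ and $x \co V' \to X$.
It is a cofibration by~(A2).
Since $\delta^l_{V'} \cong \delta^l \hatotimes (0 \to V')$, condition~(A1) provides a diagonal in the square
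\[
\xymatrix@C+2em{
V' \ar[r]^{x} \ar[d]_{\delta^l} & X \ar[d]^{p} \\
IV' \ar[r]_{b \circ I\pi} \ar@{.>}[ur]^{H} & Y \rlap{.}
}
\]
By the lower triangle, $I\pi$ and $H$ induce a morphism $\eta = (I\pi, H) \co In \to Im \times_Y X = p^*(Im)$.
For $j \in \{0,1\}$ we have $\eta \delta^j_n = (\delta^j \pi, H \delta^j)$, and this is the composite
\[
\xymatrix@C+2.5em{
n \ar[r]^-{(\pi, H\delta^j)} & p^* m_j \ar[r]^-{p^* \delta^j} & p^*(Im) \rlap{.}
}
\]
For $j = l$, the first morphism is the identity, by the upper triangle.
So the homotopy $h^\sharp \eta \co In \to q$ has $(h_l)^\sharp$ as one end, and its other end factors through the solvable problem $(h_k)^\sharp$.
As $q$ is a fibration, $(h_l)^\sharp$ is solvable, and hence so is $h_l$.

For (ii), consider a lifting problem $p^* g \to q$ with $q$ a fibration.
After replacing $q$ by a pullback, we may assume that its lower component is $\id_X$.
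It is then the transpose of a problem $g \to p_* q$, which is solvable by~(i).
\end{proof}

By Remark~\ref{rem:suitable}, part (ii) contains~\cite[Theorem~3.8]{GS}.
We have used no generating set, and this will matter in Section~\ref{sec:uniform}.

\begin{example}
In simplicial sets, take $I = \Delta^1 \times (-)$, with connections $\min$ and $\max$, and let $\Cof$ be the monomorphisms.
The fibrations are the Kan fibrations~\cite[Chapter~IV, Section~2]{GZ}.
A weak equivalence factors as a trivial cofibration followed by a trivial fibration, so Theorem~\ref{thm:frobenius} shows that the Kan--Quillen model structure is right proper.
\end{example}

\section{The functorial Frobenius condition}
\label{sec:functorial}

The cylinder plays no role in this section.
We first recall what we need about awfs's~\cite{GT,Garner}.
An awfs $(\LL, \RR)$ factors each map $f \co A \to B$ functorially as
\[
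\xymatrix{ A \ar[r]^-{\LL f} & \MM f \ar[r]^-{\RR f} & B \rlap{.} }
\]
The counit $(\id, \RR f) \co \LL f \to f$ and the unit $(\LL f, \id) \co f \to \RR f$ are part of a comonad $\LL$ and a monad $\RR$, related by a distributive law.
An \emph{$\LL$-map} is a map $f$ together with a section of the counit, and an \emph{$\RR$-map} is a map $f$ together with a retraction of the unit.
With the squares that preserve these data, they form categories $\maps{\LL}$ and $\maps{\RR}$ over $\E^\to$.
The maps admitting an $\LL$-map structure and those admitting an $\RR$-map structure are the two classes of a wfs, which has $(\LL, \RR)$ as a functorial factorization~\cite[Remark~2.17]{Garner}.

For a functor $u \co \calI \to \E^\to$, let $\calI^\pitchfork$ be the category of maps $f$ equipped with solutions to all problems $u_i \to f$, natural in $i \in \calI$.
Its morphisms are the squares that preserve the chosen solutions.
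An awfs is \emph{generated} by $\calI$ if the category of algebras for the monad $\RR$ is isomorphic to $\calI^\pitchfork$ over $\E^\to$.
Every small $\calI$ generates an awfs~\cite[Theorem~4.4]{Garner}, \cite[Proposition~16]{BoG}.
This awfs is \emph{accessible}, meaning that $\MM$ preserves $\kappa$-filtered colimits for some regular $\kappa$.
Indeed, if the domains and codomains of the $u_i$ are $\kappa$-presentable, then $\calI^\pitchfork \to \E^\to$ creates such colimits, so the monad $\RR$ preserves them.

\begin{definition}[{\cite{BG12}, \cite[Definition~5.1]{GS}}]
An awfs $(\LL, \RR)$ satisfies the \emph{functorial Frobenius condition} if the functor $(g, p) \mapsto p^* g$ on cospans lifts to a functor
\[
\maps{\LL} \times_\E \maps{\RR} \longrightarrow \maps{\LL} \,,
\]
where the fibre product is taken over codomains.
\end{definition}

Let $\J$ be a small category.
Applied pointwise, $(\LL, \RR)$ is an awfs on $\E^\J$ (cf.~\cite[Section~4]{Riehl}), and so it has an underlying wfs $(\calL_\J, \calR_\J)$.
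A map of $\E^\J$ is a functor $f \co \J \to \E^\to$.
By definition, it belongs to $\calL_\J$ if this functor lifts to $\maps{\LL}$, and to $\calR_\J$ if it lifts to $\maps{\RR}$.

\begin{lemma} \label{lem:right-class}
Let $(\LL, \RR)$ be generated by $u \co \calI \to \E^\to$.
A map $f$ of $\E^\J$ belongs to $\calR_\J$ if and only if the problems $u_i \to f_j$ admit solutions that are natural in $i \in \calI$ and $j \in \J$.
\end{lemma}

\begin{proof}
Such solutions amount to a lift of $f$ to $\calI^\pitchfork$, that is, to algebras for the monad $\RR$, and algebras are in particular $\RR$-maps.
Conversely, a map $f \in \calR_\J$ is a retract in $(\E^\J)^\to$ of the diagram of free algebras $\RR f$.
The latter has natural solutions, and composing with the section and the retraction gives natural solutions for $f$.
\end{proof}

\begin{theorem} \label{thm:criterion}
For an accessible awfs $(\LL, \RR)$ on a locally presentable category $\E$, the following are equivalent:
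\begin{enumerate}
\item[(i)] $(\LL, \RR)$ satisfies the functorial Frobenius condition,
\item[(ii)] for every small $\J$, the class $\calL_\J$ is stable under pullback along maps in $\calR_\J$.
\end{enumerate}
\end{theorem}

\begin{proof}
A cospan $(g, p)$ in $\E^\J$ with $g \in \calL_\J$ and $p \in \calR_\J$ lifts to a functor $\J \to \maps{\LL} \times_\E \maps{\RR}$.
Thus (i) implies (ii).

Assume (ii).
Let $\K$ be the category of all cospans $(g \co A \to B,\ p \co X \to B)$ in $\E$, and define $Q \co \K \to \E^\to$ by
\[
Q(g, p) = \LL g \times_B \MM p \co \ A \times_B \MM p \longrightarrow \MM g \times_B \MM p \,.
\]
This is the pullback of $\LL g$ along $(\RR g)^* \RR p$.
We claim that $Q$ lifts to $\maps{\LL}$.

Choose $\kappa$ such that $\E$ is locally $\kappa$-presentable and $\MM$ preserves $\kappa$-filtered colimits.
By~(P1), $\K$ is locally $\kappa$-presentable and $Q$ preserves $\kappa$-filtered colimits.
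Let $\J \subseteq \K$ be a small full subcategory equivalent to that of the $\kappa$-presentable cospans.
As $(g,p)$ ranges over $\J$, the maps $\LL g$ form an element of $\calL_\J$.
The maps $\RR p$ form an element of $\calR_\J$, and hence so do their pullbacks $(\RR g)^* \RR p$.
By~(ii) we get $Q|_\J \in \calL_\J$, which means that the counit $\LL Q \to Q$ has a natural section on $\J$.
By~(P2), natural transformations out of $Q|_\J$ extend uniquely to natural transformations out of $Q$.
So the section extends to $\K$, and by uniqueness it remains a section.
This proves the claim.

Now let $g$ be an $\LL$-map and $p$ an $\RR$-map.
Their structures exhibit $g$ as a retract of $\LL g$ and $X$ as a retract of $\MM p$, both over $B$.
Hence $p^* g \cong g \times_B X$ is a retract of $Q(g,p)$, by maps $\sigma \co p^* g \to Q(g,p)$ and $\rho \co Q(g,p) \to p^* g$.
These are natural on $\maps{\LL} \times_\E \maps{\RR}$, whose morphisms preserve the structures by definition.
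If $s \co Q \to \LL Q$ is the section found above, then $\LL \rho \circ s \circ \sigma$ is a natural section of the counit $\LL(p^* g) \to p^* g$.
This is the lift required in~(i).
\end{proof}

\section{The functorial Frobenius property for uniform fibrations}
\label{sec:uniform}

We return to the cylinder of Section~\ref{sec:background}.
Let $(\CC, \TF)$ be an awfs on $\E$ that is \emph{suitable}~\cite[Definition~6.1]{GS}.
This means that it is generated by a functor $u \co \calI \to \E^\to$ with $\calI$ small, and that the functors
\[
X \mapsto (0 \to X) \,, \qquad (m, y) \mapsto y^* m \,, \qquad m \mapsto \delta^k \hatotimes m \quad (k \in \{0,1\})
\]
lift to functors
\begin{equation} \label{eq:suitable}
\E \to \maps{\CC} \,, \qquad \maps{\CC} \times_\E \E^\to \to \maps{\CC} \,, \qquad \maps{\CC} \to \maps{\CC} \,.
\end{equation}
Let $\calI_\otimes = \calI + \calI$, mapped to $\E^\to$ by $i \mapsto \delta^0 \hatotimes u_i$ on one summand and by $i \mapsto \delta^1 \hatotimes u_i$ on the other.
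A \emph{uniform fibration} is an object of $(\calI_\otimes)^\pitchfork$, and $(\TC, \FF)$ denotes the awfs generated by $\calI_\otimes$.
For small $\J$, we write $(\Cof_\J, \TrivFib_\J)$ and $(\TrivCof_\J, \Fib_\J)$ for the wfs's on $\E^\J$ induced by $(\CC, \TF)$ and $(\TC, \FF)$.

\begin{lemma} \label{lem:diagrams}
The class $\Cof_\J$ is admissible in $\E^\J$.
Its fibrations and trivial cofibrations, in the sense of Definition~\ref{def:admissible}, are the maps in $\Fib_\J$ and $\TrivCof_\J$.
\end{lemma}

\begin{proof}
Initial objects, pullbacks and Leibniz products in $\E^\J$ are pointwise.
So (A1), (A2) and (A3) follow by composing functors out of $\J$ with the three functors in~\eqref{eq:suitable}.

By Lemma~\ref{lem:right-class}, we have $f \in \Fib_\J$ if and only if, for both $k$, the problems $\delta^k \hatotimes u_i \to f_j$ have solutions natural in $i$ and $j$.
By~\eqref{eq:leibniz}, it is equivalent to ask this of the problems $u_i \to \hatexp(\delta^k, f_j)$.
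By Lemma~\ref{lem:right-class} again, this says that $\hatexp(\delta^k, f) \in \TrivFib_\J$ for both $k$.
By Remark~\ref{rem:suitable}, applied in $\E^\J$, this holds exactly when $f$ is a fibration for $\Cof_\J$.
The claim about trivial cofibrations follows because $(\TrivCof_\J, \Fib_\J)$ is a wfs.
\end{proof}

We now obtain~\cite[Theorem~7.8]{GS}.

\begin{theorem} \label{thm:main}
For every suitable awfs $(\CC, \TF)$, the awfs $(\TC, \FF)$ of uniform fibrations satisfies the functorial Frobenius condition.
\end{theorem}

\begin{proof}
For every small $\J$, Lemma~\ref{lem:diagrams} allows us to apply Theorem~\ref{thm:frobenius} in $\E^\J$.
It shows that $\TrivCof_\J$ is stable under pullback along maps in $\Fib_\J$.
Since $(\TC, \FF)$ is accessible, Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{corollary} \label{cor:pushforward}
If $p \co X \to Y$ and $q \co Z \to X$ are uniform fibrations, then $p_* q$ can be equipped with the structure of a uniform fibration.
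\end{corollary}

\begin{proof}
Take $\J$ to be the terminal category in Lemmas~\ref{lem:right-class} and~\ref{lem:diagrams}, and apply part~(i) of Theorem~\ref{thm:frobenius}.
\end{proof}

\begin{example}
For the suitable awfs's on simplicial and cubical sets constructed in~\cite[Section~8]{GS}, Theorem~\ref{thm:main} and Corollary~\ref{cor:pushforward} are the Frobenius and pushforward theorems for uniform Kan fibrations.
Once the awfs's are given, the proof of the corollary involves only finitely many lifts, and it uses neither excluded middle nor choice.
Cardinals enter only through Theorem~\ref{thm:criterion}, where one may take $\kappa = \omega$ if $\E$ is a presheaf category and the generators are maps between finitely presentable objects.
\end{example}

\begin{remark}
One may ask what has become of the compatibility with morphisms of uniform fibrations, which is handled in~\cite[Section~5]{GS} by lifting Beck--Chevalley transformations.
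It is absorbed by the pushforward in $\E^\J$.
This is not computed pointwise: its value at $j$ involves all the arrows of $\J$ out of $j$.
The proof of Theorem~\ref{thm:frobenius} uses only its universal property, so we never need to describe it.
\end{remark}

\end{document}
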